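\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xm}{x_{\max}}

\title{Coloring graphs with $r$-colorable neighborhoods:\\ the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is locally $r$-colorable if every neighborhood induces an $r$-colorable subgraph. Alon and Johansson showed in 1996 that such graphs have independence ratio $\Omega(\log\Delta/(\Delta\log r))$ and chromatic number $O(\Delta\log r/\log\Delta)$, where $\Delta$ is the maximum degree. The best published coefficient of $\Delta/\log\Delta$, obtained by Davies, Kang, Pirot, and Sereni from the hard-core model, is $(1+o(1))\log r$. We show that the optimal coefficient is $(1/4+o(1))\log r$, both for the independence ratio and for the fractional chromatic number. Here $r$ is a large constant and $\Delta\to\infty$. Thus the factor $2$ gap between upper bounds and random constructions, which is still open for triangle-free graphs, disappears as $r$ grows. The same coefficient is optimal for the ordinary chromatic number of graphs with at most $\exp(\Delta^{o(1)})$ vertices.
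\end{abstract}

\maketitle

\section{Introduction}

\subsection{Leading constants in $\Delta/\log\Delta$ bounds}

Graphs are finite and simple, logarithms are natural, and $\log^+=\max\{0,\log\}$. We write $\alpha$, $\chi_f$, and $\chi$ for the independence, fractional chromatic, and chromatic numbers. A graph is \emph{locally $r$-colorable} if the neighborhood of each vertex induces an $r$-colorable subgraph. For $r=1$ these are the triangle-free graphs.

\begin{ques}\label{q}
Fix $r$. How many colors can a locally $r$-colorable graph of large maximum degree $\Delta$ require?
\end{ques}

The answer has order $\Delta/\log\Delta$. Alon, Krivelevich, and Sudakov \cite{AKS} conjectured that an upper bound of this order holds whenever a fixed subgraph $F$ is forbidden, and OpenAI \cite{O1,O2} recently proved their conjecture. What remains is to find the leading constants.

Anderson, Bernshteyn, and Dhawan \cite{ABD} denoted the optimal constant for $F$-free graphs by $c(F)$ and proved that $c(F)\le4$ for almost bipartite $F$. Deng, Tang, and Yang \cite{DTY} have since shown that $c(F)\le 1$ for all $3$-colorable $F$, extending the theorems of Shearer \cite{Sh} and Molloy \cite{M} on triangle-free graphs. Random regular graphs give $c(F)\ge1/2$ when $F$ has a cycle \cite{B}. This factor of $2$ is open even for the independence number.

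To discuss Question~\ref{q} in the same terms, let
\[
c_\chi(r)=\limsup_{\Delta\to\infty}\ \sup\left\{\frac{\chi(G)}{\Delta/\log\Delta}\ :\ G\text{ is locally $r$-colorable and }\Delta(G)\le\Delta\right\}.
\]
Define $c_f(r)$ and $c_\alpha(r)$ by replacing $\chi(G)$ with $\chi_f(G)$ and $|V(G)|/\alpha(G)$, respectively. Then $c_\alpha(r)\le c_f(r)\le c_\chi(r)$.

\begin{theo}[Alon \cite{A}; Johansson \cite{J}, see \cite{BGG}]
For $r\ge2$, we have $c_\alpha(r)=O(\log r)$, and indeed $c_\chi(r)=O(\log r)$.
\end{theo}

\begin{theo}[Davies--Kang--Pirot--Sereni \cite{DKPS}]\label{dkps}
As $r\to\infty$, we have $c_\chi(r)\le(1+o(1))\log r$.
\end{theo}

Theorem~\ref{dkps} is proved through the hard-core model. Dhawan \cite{Dh} gave a fractional version with local demands, with coefficient $8\log(2r)$. Our main result improves the coefficient in Theorem~\ref{dkps} by a factor of $4$ for independent sets and fractional colorings, and shows that no further improvement is possible.

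\begin{theo}\label{main}
As $r\to\infty$, both $c_\alpha(r)$ and $c_f(r)$ equal $\left(\frac14+o(1)\right)\log r$.
\end{theo}

The order of limits matters. Since $r$ is fixed while $\Delta\to\infty$, we cannot afford to replace $\log r$ by $\log r+\log\log\Delta$. Most of the proof is concerned with avoiding that loss.

\begin{table}[h]
\caption{Coefficients of $\Delta/\log\Delta$ for locally $r$-colorable graphs.}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Parameter & Bound & Reference\\ \hline\hline
$c_\alpha(r)$ & $\ge 1/2$ & Bollob\'as \cite{B}\\ \hline
$c_\alpha(1)$, $c_\chi(1)$ & $\le1$ & Shearer \cite{Sh}, Molloy \cite{M}\\ \hline
$c_\alpha(r)$, $c_\chi(r)$ & $O(\log r)$ & Alon \cite{A}, Johansson \cite{J}\\ \hline
$c_\chi(r)$ & $\le(1+o(1))\log r$ & Davies--Kang--Pirot--Sereni \cite{DKPS}\\ \hline
$c_\alpha(r)$, $c_f(r)$ & $=(1/4+o(1))\log r$ & \textbf{this paper}\\ \hline
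\end{tabular}
\end{table}

\subsection{Quantitative statements}

The upper bound in Theorem~\ref{main} is the case $t=\lfloor\log\Delta/((1+\eps)\log r)\rfloor$ of the following result.

\begin{theo}\label{quant}
For every $\eps>0$ there is $r_0$ with the following property. Let $r\ge r_0$, let $t$ be a positive integer, and let $d\ge r^{(1+\eps)t}$. Let $G$ be an $n$-vertex graph in which every neighborhood has fractional chromatic number at most $r$.
\begin{enumerate}
\item[(i)] If $G$ has average degree at most $d$, then $\alpha(G)\ge(4-\eps)\,tn/d$.
\item[(ii)] If $G$ has maximum degree at most $d$, then $\chi_f(G)\le(1/4+\eps)\,d/t$.
\end{enumerate}
\end{theo}

Unless the graph is extremely large, the fractional coloring can be rounded.

\begin{corl}\label{int}
For every $\eps>0$ there are $r_0$ and $\kappa>0$ such that the following holds for each $r\ge r_0$ and all $\Delta\ge\Delta_0(r,\eps)$. If $G$ is locally $r$-colorable, $\Delta(G)\le\Delta$, and $|V(G)|\le\exp(\Delta^\kappa)$, then
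\[
\chi(G)\le\left(\frac14+\eps\right)\frac{\Delta\log r}{\log\Delta}.
\]
\end{corl}

The matching examples have polynomially many vertices, so they show that Corollary~\ref{int} is sharp too.

\begin{prop}\label{lower}
Fix integers $r\ge2$ and $g\ge3$. As $\Delta\to\infty$, there are locally $r$-colorable graphs $G$ with $\Delta(G)\le\Delta$ and $|V(G)|\le\Delta^{g+1}$ such that every subgraph on at most $g$ vertices is $r$-colorable and
\[
\alpha(G)\le(4+o(1))\frac{\log\Delta}{\Delta\log r}\,|V(G)|.
\]
\end{prop}

In particular, $c(F)\ge\frac14\log(\chi(F)-1)$ for every non-bipartite $F$. Hence the uniform bound on $c(F)$ asked about in \cite[\S1.1]{ABD} does not exist.

We do not prove the bound of Corollary~\ref{int} for graphs of arbitrary order, so $c_\chi(r)$ is only known to lie between $\frac14\log r$ and $(1+o(1))\log r$. Our method also does not improve the constant for triangle-free graphs or determine $c(K_r)$.

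\subsection{Proof strategy}

Give every vertex weight $t/d$, so that neighborhoods have weight at most $t$. Consider the potential
\[
(\text{total vertex weight})-\frac1t\,(\text{total edge weight}),
\]
which is initially at least $tn/(2d)$. We repeatedly select a vertex, delete its neighborhood, and rescale so that expected weights are preserved. On average, selecting $v$ lowers the potential by $1/t$ times the edge weight inside $N(v)$. If this edge weight is at most $t/8$, we can select $4tn/d$ vertices.

The edge weight inside $N(v)$ may be much larger. However, in any graph of total weight $t$, greedily deleting the neighborhoods of $t$ vertices leaves edge weight at most $t/8$. We therefore sample a set of \emph{hubs}, and in the neighborhood of each hub we retain a single color class. A vertex $v$ becomes a \emph{candidate} if $t$ suitable neighbors are hubs and all of them retain the class of $v$. This has probability about $r^{-t}$, so there are enough candidates when $d\ge r^{(1+\eps)t}$. We keep two weightings: the candidates, from which we select, and a \emph{reservoir}, which carries the potential.

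For constant $r$, the hubs must have density bounded away from zero, independently of $d$. To pay for them, we must use the same candidates for a constant fraction of the whole process. During that time the weight of an edge grows exponentially in its codegree, so edges that were negligible when the hubs were chosen can come to dominate.

Two ingredients prevent this. First, the vertex-splitting method of \cite{O1} shows that edges of large codegree matter only if there is a dense pair of sets, and such a pair can be separated by a random reweighting. Second, although separating candidates from the reservoir is expensive, it uses up edges that are never replenished. By running the process over many time scales, we find one at which this expense is negligible.

Mean-one reweighting by color classes goes back to Johansson \cite{J}. Maximizing a potential made of entropy and edge weight follows Davies (see \cite[\S2]{O1}) and \cite{O1}, and our separation step is a mean-one variant of the perturbation in \cite[\S2.3]{O1}.

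\subsubsection*{A road map}
Section~\ref{sec:pre} contains the tools from \cite{O1}. In \S\ref{sec:proc} we state the main lemma and describe the procedure, which is analyzed in \S\ref{sec:main}. Its three kinds of steps are treated in \S\ref{sec:steps}. We prove Theorem~\ref{quant} and Corollary~\ref{int} in \S\ref{sec:thm}, and Proposition~\ref{lower} in \S\ref{sec:low}.

\section{Preliminaries}\label{sec:pre}

Let $H$ be a graph with vertex weights $w\ge0$. The weight of an edge or a triangle is the product of the weights of its vertices. Put $w(A)=\sum_{v\in A}w_v$ and
\[
e(w)=\sum_{uv\in E(H)}w_uw_v,\qquad c_w(u,v)=w(N(u)\cap N(v)),\qquad e_w(A,B)=\sum_{u\in A}w_u\,w(N(u)\cap B).
\]
We call $(H,w)$ \emph{$C$-sparse} if, for all $z\ge1$ and all $A,B\subseteq V(H)$ with $0<w(A)\le e^z$ and $w(B)\le e^z$,
\begin{equation}\label{cross}
e_w(A,B)\le C\,w(A)\big(z+\log^+(1/w(A))\big).
\end{equation}
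This is the \emph{cross-mass bound} of \cite{O1}. It passes to subgraphs. A \emph{splitting} of $(H,w)$ replaces each vertex by copies of the same weight and retains each edge at most once, between copies of its ends.

\begin{theo}[{OpenAI \cite[\S\S3--4]{O1}}]\label{oa}
For every $C\ge1$ there is $C'$ such that each $C$-sparse $(H,w)$ with positive weights has the following properties.
\begin{enumerate}
\item[(a)] The total weight of its triangles is at most $C'e(w)$.
\item[(b)] All its splittings are $C$-sparse.
\item[(c)] Suppose that $H$ has an edge, $z\ge32$, every neighborhood has weight at most $e^z$, and $c_w(u,v)\ge1/z$ for every edge $uv$. Then each non-isolated vertex $u$ has a stochastic matrix $K_u$ on $N(u)$, reversible with respect to $v\mapsto w_vc_w(u,v)$, with $K_u(v,s)\le zw_s$ for all $v,s$. Moreover, if $(u,v,v')$ is an ordered triangle chosen with probability proportional to its weight, then
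\[
\E\sum_sK_u(v,s)\log\frac{w_s}{K_u(v,s)}\le C'\log z,\qquad
\E\|K_u(v,\cdot)-K_u(v',\cdot)\|_{\rm TV}\le C'\sqrt{\frac{\log z}{z}}.
\]
\end{enumerate}
\end{theo}

These are the results titled ``Triangle mass from cross mass,'' ``Preservation under splitting,'' and ``Smoothing the local walks'' in \cite{O1}. We need a tail version of (a). It follows from the splitting argument of \cite{O1}, which we include in the required form.

\begin{lemma}\label{tail}
For all $C\ge1$ and $\sigma>0$ there is $L\ge1$ such that every $C$-sparse $(H,w)$ satisfies
\[
\sum_{uv\in E(H):\ c_w(u,v)>L}w_uw_v\,c_w(u,v)\le\sigma\,e(w).
\]
\end{lemma}

\begin{proof}
Discard the vertices of weight zero. Suppose that all neighborhoods have weight at most $e^z$, where $z$ is large in terms of $C$. We find a splitting whose neighborhoods have weight at most $e^{\sqrt z}$ and which loses triangles of total weight at most $(z^{-1}+C'z^{-1/3})e(w)$.

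First delete, one at a time, edges whose current codegree is less than $1/z$. This loses triangle weight at most $e(w)/z$. If edges remain, apply Theorem~\ref{oa}(c). At each vertex $u$, give the edge $uv$ a label $s$ with law $K_u(v,\cdot)$. By correlated sampling \cite{KT}, this can be done so that any two labels at $u$ differ with probability at most twice the total variation distance between their laws.

Reject the label if $K_u(s,v)<w_ve^{-\sqrt z}$. For a random ordered triangle $(u,v,v')$, reversibility shows that $(u,v,s)$ and $(u,s,v)$ have the same law. The variable $\log(zw_s/K_u(v,s))$ is nonnegative and has mean at most $(C'+1)\log z$. By Markov's inequality, rejection has probability at most $(C'+1)\log z/\sqrt z$.

Delete the edges with a rejected label, and split every vertex according to the labels. Since $\sum_vK_u(s,v)=1$, each new neighborhood has weight at most $e^{\sqrt z}$. A triangle survives if at each of its corners the two labels agree and are not rejected. For large $z$, a random triangle thus survives with probability at least $1-z^{-1/3}$. By Theorem~\ref{oa}(a), some outcome is as required.

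Now fix a large $z_0$ and let $z_i=z_0^{2^i}$. Starting from a sufficiently large $i$, apply this step with $z=z_i,z_{i-1},\dots,z_1$, as Theorem~\ref{oa}(b) permits. The lost triangles have total weight at most $\sigma e(w)/6$, and in the final graph every codegree is at most $e^{z_0}$. Take $L=2e^{z_0}$, and let $X$ be the sum in the statement. The edges appearing in it have total weight at most $X/L$. Hence $X\le\sigma e(w)/2+e^{z_0}X/L$, which gives $X\le\sigma e(w)$.
\end{proof}

We also use the following elementary bound. If $b>0$, $h(w)=w\log^+(bw)$, and $M\ge0$ is random, then
\begin{equation}\label{ent}
\E\,h(Mw)\le h(w)\,\E M+w\,\E[M\log^+M].
\end{equation}

Finally, suppose that every neighborhood in $G$ has fractional chromatic number at most $r$. Then each vertex $s$ has a random independent set $J_s\subseteq N(s)$ with $\P[v\in J_s]=1/r$ for all $v\in N(s)$. Every step below uses fresh independent samples of these sets.

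\section{The Selection Procedure}\label{sec:proc}

Both parts of Theorem~\ref{quant} come from the next lemma. For part (i), one may take all $a_v=1$.

\begin{lemma}\label{key}
For all $\eps,\gamma\in(0,1/10)$ there is $r_0$ such that the following holds. Let $r\ge r_0$, let $t$ be a positive integer, let $d\ge r^{(1+3\eps)t}$, and put $\Lambda=\eps t\log r$. Let $G=(V,E)$ be a graph whose neighborhoods have fractional chromatic number at most $r$, and let $a\colon V\to[\gamma,1]$. For $x\colon V\to[0,\infty)$, define
\[
\Phi(x)=\sum_va_vx_v-\frac{e(x)}{t}-\frac1\Lambda\sum_va_vx_v\log^+\frac{dx_v}{t}.
\]
Then the support of every $x$ contains an independent set $I$ with $\sum_{v\in I}a_v^2\ge(8-\eps)\Phi(x)$.
\end{lemma}

We work under these assumptions until the end of \S\ref{sec:steps}, and we write $a^2(I)=\sum_{v\in I}a_v^2$. Let $\sigma$ be $\eps\gamma^2$ times a sufficiently small absolute constant. Put $C=33/\sigma^2$, and let $L_*$ be given by Lemma~\ref{tail} for $C$ and $\sigma/2$. Let $N=\lceil L_*/\sigma^2\rceil$, and for $0\le j\le N$ set
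\[
\tau_j=2^{j-N}\frac{\sigma^2}{L_*},\qquad L_j=\frac{\sigma}{\tau_j},\qquad \lambda_j=\frac{L_*}{L_j},\qquad \eta=\sigma^2\tau_0 .
\]
Note that $\tau_N\le\sigma^2$, $L_j\ge1$, $12\eta\le\lambda_j\le1$, and $\eta L_j\le\sigma^3$. All these constants depend only on $\eps$ and $\gamma$, and we take $r_0$ large in terms of them. Let
\[
\xm=te^{\Lambda}/d\le t\,r^{-(1+2\eps)t}\le1/r.
\]

A \emph{state} is a pair consisting of a reservoir $x\colon V\to[0,\xm]$ and candidates $y\colon V\to[0,1]$. Besides $\Phi=\Phi(x)$ and $y(V)$, we track
\begin{align*}
E_0&=e(x), & E_1&=e(x+y)-e(x),\\
T&=\sum_{uv\in E}x_ux_v\,c_y(u,v), & Q_j&=\sum_{uv\in E}x_ux_v\min\{c_y(u,v),L_j\}+\sigma(E_0+E_1),
\end{align*}
and
\[
\Psi=\sum_va_v^2y_v-\frac1\Lambda\sum_vy_v\log^+(e^\Lambda y_v).
\]
Every step ends with a \emph{truncation}, which sets each $x_v>\xm$ and each $y_v>1$ to zero. Truncation does not decrease $\Phi$ or $\Psi$ and does not increase the other quantities, so we may ignore it when proving the estimates below. We write $\partial f$ for the expected change of $f$ in one step from a given state.

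The first step creates the candidates.

\begin{lemma}[Hub step]\label{hub}
Let $w\colon V\to(0,\xm]$ be such that $(G,w)$ is $C$-sparse and $w(N(v))\le a_vt$ for all $v$. Put $m=w(V)$ and $m_2=\sum_va_v^2w_v$. There is a random state with
\[
\E\Phi\ge\Phi(w)-\sigma\tau_0m,\qquad \E\Psi\ge m_2-\sigma m,\qquad \E\,y(V)\le m,\qquad \E E_1\le2tm,
\]
and $\E Q_j\le t(m_2/8+4\sigma m)$ for all $j$.
\end{lemma}

The second kind of step removes dense pairs. For $\lambda\in[\lambda_0,1]$, let $\Gamma_\lambda$ be the following weighted graph. Each $v\in V$ has a reservoir copy of weight $x_v$ and a candidate copy of weight $\lambda y_v$. Copies of adjacent vertices are adjacent, unless both are candidate copies.

\begin{lemma}[Separation step]\label{sep}
Let $w$ denote the weighting of $\Gamma_\lambda$, and suppose that $(A_0,B_0)$ violates \eqref{cross} for some $z$. We can multiply all $x_v$ and $y_v$ by random factors of mean one so that, for some number $D\ge e_w(A_0,B_0)/32$, we have $\partial Q_j\le0$ for all $j$ and one of the following holds:
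\begin{enumerate}
\item[(I)] $\partial E_0\le-D/4$, \ $\partial E_1\le0$, \ $\partial\Phi>0$, \ and $y$ is unchanged;
\item[(II)] $\partial E_0\le\eta D$, \ $\partial E_1\le-D/(4\lambda)$, \ $\partial\Phi\ge-D/t$, \ and $\partial\Psi\ge-\sigma D/(\lambda t)$.
\end{enumerate}
If $y=0$, the step has type {\rm(I)}.
\end{lemma}

To \emph{stabilize at $\lambda$}, we repeat the separation step as long as possible, always using a violating pair with $e_w(A_0,B_0)$ largest. If this never ends, we pass to the limit. The limit exists almost surely, because the weights are bounded nonnegative supermartingales.

Each step lowers $E_0+E_1$ by at least $D/5$ in expectation, so the sum of the numbers $D$ has finite expectation. A pair that violates \eqref{cross} in the limit would violate it at all late steps, after a slight increase of $z$, and would keep $D$ bounded away from zero. Thus $\Gamma_\lambda$ is almost surely $C$-sparse after stabilization. The tracked quantities are bounded and continuous, so the estimates of Lemma~\ref{sep} may be summed over all the steps.

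The third kind of step enlarges the independent set $I$. Let $\delta>0$ be very small, and put $Y_v=y(N(v))$. In a \emph{selection step}, exactly one of the following events occurs.
\begin{enumerate}
\item[(S1)] For each $s\in V$, with probability $\delta y_s$: add $s$ to $I$, and set $x$ and $y$ to zero on $N(s)\cup\{s\}$.
\item[(S2)] For each $s\in V$, with probability $\sigma\delta y_s$: for all $v\in N(s)$, set $x_v$ to zero and multiply $y_v$ by $(3r/\sigma)\one[v\in J_s]$.
\item[(S3)] Otherwise: multiply each $x_v$ by $1+(1+\sigma)\delta Y_v$ and each $y_v$ by $1-(2-\sigma)\delta Y_v$.
\end{enumerate}

\begin{lemma}[Selection step]\label{sel}
Up to errors $O(\delta^2)$, with constants independent of the state and of $\delta$, a selection step satisfies $\partial E_1\le0$, \ $\partial y(V)\le0$, \ $\partial Q_j\le3\delta L_jT$, \ $\partial a^2(I)\ge\delta\Psi$, and
\[
\partial\Phi\ge-\delta\left(\frac{(1+\sigma)T+\sigma E_1}{t}+\sigma y(V)\right),\qquad
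\partial\Psi\ge-\delta\left(y(V)+\frac{12E_1}{\eps t}\right).
\]
\end{lemma}

We can now state the procedure. We assume that $\tau_0/\delta$ is an integer, and put $\tau_{-1}=0$.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textit{The Selection Procedure.}\quad \textbf{Input:} a weighting $w$ as in Lemma~\ref{hub}.
\begin{enumerate}
\item[(P1)] Set $I=\emptyset$ and perform the hub step.
\item[(P2)] For $j=0,\dots,N$, perform \emph{stage $j$}, which consists of $(\tau_j-\tau_{j-1})/\delta$ rounds. In each round, stabilize at $\lambda_j$ and then perform one selection step.
\end{enumerate}}}
\medskip

After the hub step, a zero weight stays zero. Hence $I$ is always independent, and $x$ vanishes on $I$ and on all its neighbors.

\section{Proof of Lemma~\ref{key}}\label{sec:main}

Let $\alpha(x)$ be the maximum of $a^2(I)$ over the independent sets $I$ in the support of $x$. There are finitely many possible supports, and $\Phi$ is continuous and tends to $-\infty$ at infinity. Therefore $(8-\eps)\Phi(x)-\alpha(x)$ attains its maximum over all $x\ge0$, say at $w$. Suppose for a contradiction that this maximum is positive. Then $w\ne0$, and we replace $G$ by the subgraph induced on the support of $w$.

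If $w_v>\xm$ or $w(N(v))>a_vt$, then setting $w_v$ to zero increases $\Phi$. If $(G,w)$ is not $C$-sparse, then some outcome of a separation step from the state $(w,0)$ increases $\Phi$. Neither change increases $\alpha$. So $w$ satisfies the hypotheses of Lemma~\ref{hub}. Define $m$ and $m_2$ as there, noting that $\gamma^2m\le m_2\le m$.

Run the Selection Procedure. The errors in Lemma~\ref{sel} add up to $O(\delta)$, and we choose $\delta$ last, so small that their effect on each estimate below is at most $\sigma\tau_0m$. All other implied constants in this section are absolute. Throughout the procedure, $\E E_1=O(tm)$ and $\E\,y(V)=O(m)$.

Let $b_j$ be the expected sum of $D/\lambda_j$ over the separation steps of type (II) in stage $j$. Each such step lowers $E_1$ by at least $D/(4\lambda_j)$ in expectation, and no other step raises it. Thus
\begin{equation}\label{budget}
b_0+\dots+b_N\le9tm .
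\end{equation}

\begin{claim}\label{cT}
Just before every selection step, $\E T\le t\big(m_2/8+O(\sigma m)\big)$.
\end{claim}

\begin{proof}
Consider such a moment in stage $j$. Let $F$ be the set of edges $uv$ with $c_y(u,v)>L_j$, and let $X=\sum_{uv\in F}x_ux_vc_y(u,v)$. Take the subgraph of $\Gamma_{\lambda_j}$ formed by the reservoir copies of the edges in $F$ and by all edges between the reservoir and the candidates. It is $C$-sparse, and its total edge weight is at most
\[
\lambda_jE_1+X/L_j\le\lambda_j(E_1+X).
\]
In this subgraph, each $uv\in F$ has codegree at least $\lambda_jc_y(u,v)>L_*$. Lemma~\ref{tail} gives $\lambda_jX\le(\sigma/2)\lambda_j(E_1+X)$, so $X\le\sigma E_1$. Consequently $T\le Q_j$.

Put $\overline Q=t(m_2/8+5\sigma m)$ and $\overline T=\overline Q/(1-3\sigma)$. Assume inductively that $\E T\le\overline T$ before each earlier selection step. There are at most $\tau_j/\delta$ such steps. Tracking $Q_j$ from the start of the procedure with Lemmas~\ref{hub}--\ref{sel}, we get
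\[
\E T\le\E Q_j\le\overline Q+3L_j\tau_j\overline T=\overline Q+3\sigma\overline T=\overline T.\qedhere
\]
\end{proof}

\begin{claim}\label{cPsi}
Just before every selection step, $\E\Psi\ge m_2-O(\sigma m)$.
\end{claim}

\begin{proof}
After the hub step, $\E\Psi\ge m_2-\sigma m$. By \eqref{budget}, separation steps cost at most $9\sigma m$ in total. Selection steps cost $O(\tau_Nm/\eps)=O(\sigma m)$.
\end{proof}

\begin{claim}\label{cstop}
There is $k\le N$ such that the separation steps in stages $0,\dots,k$ lower $\E\Phi$ by at most $18\sigma\tau_km$ in total.
\end{claim}

\begin{proof}
By Lemma~\ref{sep}, the loss is at most
\[
\frac1t\sum_{j\le k}\lambda_jb_j=\frac{L_*\tau_k}{\sigma t}\sum_{j\le k}2^{j-k}b_j .
\]
By \eqref{budget}, we have $\sum_{k=0}^N\sum_{j\le k}2^{j-k}b_j\le18tm$. So for some $k$ the inner sum is at most $18tm/N\le18\sigma^2tm/L_*$.
\end{proof}

The index $k$ is deterministic. Stop the procedure after stage $k$, and let $x$ and $I$ be the resulting reservoir and independent set. Lemmas~\ref{hub} and \ref{sel} and the three claims give
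\[
\E\,a^2(I)\ge\tau_k\big(m_2-O(\sigma m)\big),\qquad \Phi(w)-\E\Phi(x)\le\tau_k\big(m_2/8+O(\sigma m)\big).
\]
As $\sigma m$ is a sufficiently small multiple of $\eps m_2$, it follows that $\E\,a^2(I)>(8-\eps)(\Phi(w)-\E\Phi(x))$. Every outcome satisfies $\alpha(w)\ge a^2(I)+\alpha(x)$. Therefore
\[
\E\big[(8-\eps)\Phi(x)-\alpha(x)\big]>(8-\eps)\Phi(w)-\alpha(w),
\]
contrary to the choice of $w$. This proves Lemma~\ref{key}, given Lemmas~\ref{hub}--\ref{sel}. \qed

\section{Proofs of Lemmas~\ref{hub}, \ref{sep}, and \ref{sel}}\label{sec:steps}

\subsection{Proof of Lemma~\ref{hub}}

Put $\beta=\sigma t/L_*$, so $\xm\le\beta$. For each vertex $v$ we define a random set $H_v\subseteq N(v)$. Start with $U=N(v)$, and repeat the following at most $t$ times. Here the degree of $u\in U$ means $w(N(u)\cap U)$.
\begin{itemize}
\item If the vertices of $U$ with positive degree have total weight less than $\beta$, stop.
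\item Otherwise, list $U$ by decreasing degree and take the shortest initial segment of weight at least $\beta$. Choose $s$ from this segment with probability proportional to $w_s$. Add $s$ to $H_v$, and remove $N(s)$ from $U$.
\end{itemize}
A chosen vertex becomes isolated in $U$, so it is not chosen again. Summing over the orderings of a set $H$, we obtain
\begin{equation}\label{spread}
\P[H_v=H]\le\prod_{s\in H}\frac{tw_s}{\beta}.
\end{equation}
Let $f_v$ be the total weight of the edges inside the final set $U=N(v)\setminus N(H_v)$.

\begin{claim}\label{link}
We have $\sum_vw_v\,\E f_v\le t(m_2/8+2\sigma m)$.
\end{claim}

\begin{proof}
Fix $v$ and an outcome. If $t$ vertices were chosen, let $S$ be the segment, among the $t$ used, whose minimum degree at the time of use was smallest, and let $\theta$ be that degree. If the process stopped early, let $\theta=0$ and let $S$ be the set of non-isolated vertices of the final $U$.

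In both cases $w(S)\le2\beta$, the final set has weight $w(U)\le(a_v-\theta)t$, and every vertex of $U\setminus S$ has degree at most $\theta$. Hence
\[
2f_v\le\theta(a_v-\theta)t+\sum_{u\in S}w_uc_w(u,v)\le\frac{a_v^2t}{4}+2\beta L_*+\sum_{u\in N(v):\ c_w(u,v)>L_*}w_uc_w(u,v).
\]
Multiply by $w_v/2$ and sum over $v$. By Lemma~\ref{tail}, the last terms contribute at most $\sigma e(w)/2$. The claim follows, since $\beta L_*=\sigma t$ and $e(w)\le tm/2$.
\end{proof}

Now make each $s\in V$ a \emph{hub} independently with probability $\eta w_s$, sample the sets $J_s$, and put
\[
x_v=w_v\prod_{\text{hubs }s\in N(v)}r\one[v\in J_s],\qquad
y_v=w_v\sum_H\P[H_v=H]\prod_{s\in H}\frac{r\one[s\text{ is a hub and }v\in J_s]}{\eta w_s}.
\]
In each product, the factors belonging to different vertices $s$ are independent and have mean one. So $\E x_v=\E y_v=w_v$. Since no $J_s$ contains two adjacent vertices, for every edge $uv$ each of $x_ux_v$, $x_uy_v$, and $y_uy_v$ has expectation at most $w_uw_v$. Thus $\E E_0\le e(w)$ and $\E E_1\le3e(w)\le2tm$.

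Next, let $vuu'$ be a triangle. The term of $y_vx_ux_{u'}$ indexed by $H$ vanishes if some $s\in H$ is adjacent to $u$ or $u'$, because $J_s$ would have to contain an edge. Otherwise its expectation is at most $w_vw_uw_{u'}\P[H_v=H]$. Hence $\E T\le\sum_vw_v\E f_v$. Claim~\ref{link} and the bound $\E(E_0+E_1)\le2tm$ now give the estimate for $\E Q_j$.

The multiplier $M=x_v/w_v$ satisfies $\E[M\log^+M]=\eta\,w(N(v))\log r\le\eta t\log r$. By \eqref{ent},
\[
\E\Phi\ge\Phi(w)-\eta m/\eps\ge\Phi(w)-\sigma\tau_0m .
\]

Finally, let $Z_v$ be the number of hubs in $N(v)$. At most $2^{Z_v}$ terms of $y_v$ are nonzero. By \eqref{spread}, and since $L_*/(\sigma\eta)\le r^\eps/2$,
\[
y_v\le\xm\,2^{Z_v}\left(\frac{rL_*}{\sigma\eta}\right)^t\le t\,2^{-t}\,2^{Z_v}r^{-\eps t}\le2^{Z_v}e^{-\Lambda}.
\]
Conditioned on all vertices of a given set $H$ with $|H|\le t$ being hubs, $Z_v$ has mean at most $t+\eta t$. Therefore $\E[y_v\log^+(e^\Lambda y_v)]\le\E[y_vZ_v]\le2tw_v$, and $\E\Psi\ge m_2-2tm/\Lambda\ge m_2-\sigma m$. \qed

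\subsection{Proof of Lemma~\ref{sep}}

Let $z_0\ge1$ witness the violation, and put $z=z_0+\log^+(1/w(A_0))$. Then $e_w(A_0,B_0)>Cz\,w(A_0)$. Take a random bipartition of the vertices of $\Gamma_\lambda$, and then sort the vertices by kind, reservoir or candidate. This gives disjoint sets $A_1\subseteq A_0$ and $B\subseteq B_0$, each of a single kind, with $e_w(A_1,B)\ge e_w(A_0,B_0)/16$. Let
\[
A=\{u\in A_1: w(N(u)\cap B)\ge Cz/32\},\qquad D=e_w(A,B).
\]
Then $D\ge e_w(A_0,B_0)/32\ge w(A_0)$. Since $D\le w(A)e^{z_0}$, we have
\begin{equation}\label{pair}
w(A)\ge e^{-z},\qquad w(B)\le e^z,\qquad D\ge Cz\,w(A)/32\ge w(A).
\end{equation}

Choose $s\in B$ with probability proportional to its weight, and sample $J_s$. The vertex underlying each $u\in A$ lies in $J_s$ with probability at least $1/(re^z)$. By thinning, we obtain a random set $J\subseteq A$, independent in $G$, that contains each $u\in A$ with probability exactly $1/(re^z)$.

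Put $p=\eta e^{-3z}$. The step multiplies the weights as follows, leaving those outside $A\cup B$ unchanged.
\begin{itemize}
\item With probability $p$, multiply by $re^z/(2p)$ on $J$ and by $0$ on $(A\setminus J)\cup B$.
\item With probability $1-p$, multiply by $1/(2(1-p))$ on $A$ and by $1/(1-p)$ on $B$.
\end{itemize}
Every multiplier $M_u$ has mean one. For $u\in A$ we have $\E[M_u\log^+M_u]\le\frac12\log(re^{4z}/\eta)\le z\log r$, and for $u\in B$ this expectation is at most $2p$. By \eqref{pair},
\begin{equation}\label{cost}
\sum_uw_u\E[M_u\log^+M_u]\le\frac{32}{C}D\log r+\eta D\le\sigma^2D\log r\le\frac{\sigma\Lambda D}{t}.
\end{equation}

Consider the product of the weights of two or three copies of pairwise adjacent vertices of $G$. There are three cases that we need.
\begin{itemize}
\item If at most one of the copies lies in $A\cup B$, the expected product is unchanged.
\item If one lies in $A$ and another in $A\cup B$, the product vanishes on the event of probability $p$. Its expectation is multiplied by at most $\frac12(1-p)^{-2}\le\frac23$.
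\item If none lies in $A$ and exactly two lie in $B$, its expectation is multiplied by $1/(1-p)\le1+2p$.
\end{itemize}
In terms of the weights $w$, the edges between $A$ and $B$ thus lose at least $D/3$ in expectation. The edges of $G$ inside $B$ gain at most $p\,w(B)^2\le\eta e^{-z}\le\eta D$.

If $A$ and $B$ both lie in the reservoir, these bounds together with \eqref{ent} and \eqref{cost} give (I). This is the only possibility when $y=0$, because $D>0$. Otherwise exactly one of the two sets consists of candidates. In that case
\[
\partial E_1\le-\frac{D}{3\lambda}+\frac{\eta D}{\lambda^2}\le-\frac{D}{4\lambda},\qquad \partial E_0\le\eta D,
\]
and the rest of (II) follows from \eqref{ent} and \eqref{cost}.

It remains to bound $\partial Q_j$. The first sum in $Q_j$ has terms $\min\{x_ux_vc_y(u,v),\,L_jx_ux_v\}$. As $B$ is of a single kind, neither argument increases in expectation unless the reservoir copies of $u$ and $v$ both lie in $B$. In that case both grow by a factor of at most $1+2p$. By concavity of the minimum, the sum gains at most $\eta L_jD\le\sigma^3D$ in expectation. Since $\partial(E_0+E_1)\le-D/5$, we conclude that $\partial Q_j\le0$. \qed

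\subsection{Proof of Lemma~\ref{sel}}

We omit terms $O(\delta^2)$. At first we also ignore the deletion of $s$ itself in (S1), which can only lower products of weights.

Consider a product of weights of pairwise adjacent vertices. Suppose that $s$ is adjacent to $i$ of the vertices contributing a factor $y$, and to $i'$ of those contributing a factor $x$. The contribution of $s$ to the expected relative change of the product is as follows.
\begin{itemize}
\item If $(i,i')=(0,0)$, it is $0$.
\item If $(i,i')=(1,0)$, it is $\delta y_s\big(-1+\sigma(3/\sigma-1)-(2-\sigma)\big)=0$.
\item Otherwise, both (S1) and (S2) at $s$ make the product zero, and the contribution is
\[
\delta y_s\big((i'-1)(1+\sigma)-i(2-\sigma)\big).
\]
\end{itemize}
For $i'\le2$, the contribution is positive only when $(i,i')=(0,2)$, and then it equals $(1+\sigma)\delta y_s$.

It follows that individual weights keep their expectations and that $\partial E_1\le0$. Moreover, for each edge $uv$, both $x_ux_v$ and $x_ux_vc_y(u,v)$ grow in expectation by a factor of at most $1+(1+\sigma)\delta c_y(u,v)$. Therefore
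\[
\partial E_0\le(1+\sigma)\delta T,\qquad \partial Q_j\le(1+\sigma)(L_j+\sigma)\delta T\le3\delta L_jT.
\]

The multiplier of $x_v$ has $\E[M\log^+M]\le2\delta Y_v$. The multiplier of $y_v$ has $\E[M\log^+M]=3\delta Y_v\log(3r/\sigma)\le6\delta Y_v\log r$. Also, $\sum_vx_vY_v\le E_1$ and $\sum_vy_vY_v\le2E_1$. By \eqref{ent}, the logarithmic term of $\Phi$ costs at most $2\delta E_1/\Lambda\le\sigma\delta E_1/t$, and that of $\Psi$ costs at most $12\delta E_1/(\eps t)$.

The deletion of $s$ in (S1) costs $\Phi$ at most $\delta\sum_sy_sx_s\le\sigma\delta y(V)$, and costs $\Psi$ at most $\delta\sum_sy_s^2\le\delta y(V)$. Finally, $y$ vanishes on $I$, so $\partial a^2(I)=\delta\sum_sa_s^2y_s\ge\delta\Psi$. \qed

\section{Proof of Theorem~\ref{quant}}\label{sec:thm}

Let $\eps$ be small. It suffices to prove the bounds with errors $O(\eps)$, under the assumption $d\ge r^{(1+3\eps)t}$.

For (i), apply Lemma~\ref{key} with $a_v=1$ and $x_v=t/d$. Then $\Phi(x)\ge tn/(2d)$, as needed.

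For (ii), by linear programming duality it is enough to find, for every positive weighting $w$ of $V=V(G)$, an independent set of weight at least $(4-O(\eps))\,t\,w(V)/d$. As in \cite{DTY}, we divide the weights into well-separated ranges.

Put $R=\eps^{-2}$ and $k=\lceil1/\eps\rceil$, and let the level of $v$ be $\lfloor\log_Rw_v\rfloor$. Discard the lightest residue class of levels modulo $k$, losing weight at most $\eps w(V)$. The remaining runs of consecutive levels define sets $V_i$, $i\in\mathbb Z$, which we index so that weights decrease with $i$. If $s\in V_j$ and $u\in V_i$ with $j<i$, then
\begin{equation}\label{gap}
w_u\le R^{j-i}w_s .
\end{equation}
On $V_i$ we can write $w_v=W_ia_v^2$ with $a_v\in[\gamma,1]$, where $\gamma=R^{-k/2}$.

We construct random independent sets $I_i\subseteq V_i$ in increasing order of $i$. Suppose that the sets $I_j$ with $j<i$ are known. Using fresh randomness, \emph{mark} each $s\in I_j$ independently with probability $p_s=\eps2^{j-i}$, and sample $J_s$. For $u\in V_i$, put
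\[
M_u=\prod_{j<i}\ \prod_{s\in I_j\cap N(u)}\frac{r}{p_s}\one[s\text{ is marked and }u\in J_s],\qquad x_u=\frac{ta_uM_u}{d}.
\]
Let $I_i$ be given by Lemma~\ref{key} for $G[V_i]$ and $x$.

Given the earlier sets, $\E M_u=1$, and $\E[M_uM_v]\le1$ for every edge $uv$. Furthermore,
\[
\E[M_u\log^+M_u]=\sum_{j<i}\ \sum_{s\in I_j\cap N(u)}\log\frac r{p_s}\le2\log r\sum_{j<i}(i-j)\,|I_j\cap N(u)|.
\]
Using $2a_ua_v\le a_u^2+a_v^2$, the degree bound, \eqref{ent}, and \eqref{gap}, we obtain
\[
W_i\,\E\Phi(x)\ge\frac{t\,w(V_i)}{2d}-\frac2\eps\sum_{j<i}(i-j)R^{j-i}\,\E\,w(I_j).
\]
Let $Z=\sum_i\E\,w(I_i)$. Since $\sum_{\ell\ge1}\ell R^{-\ell}\le2\eps^2$, summing over $i$ gives
\[
Z\ge(8-\eps)\left(\frac{(1-\eps)\,t\,w(V)}{2d}-4\eps Z\right).
\]
Thus $Z\ge(4-O(\eps))\,t\,w(V)/d$.

Delete from $\bigcup_iI_i$ every vertex that was ever marked. What remains is independent: a vertex $u\in I_i$ has $M_u>0$, so all its neighbors in earlier sets were marked. Each vertex is deleted with conditional probability at most $\eps$, so the remaining set has expected weight at least $(1-\eps)Z$. \qed

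\begin{proof}[Proof of Corollary~\ref{int}]
We use a standard degree reduction; compare \cite[\S3]{DTY}. Again it suffices to obtain an error $O(\eps)$ for small $\eps$. Let $\kappa=\eps/2$ and $P=\lceil\Delta^\eps\rceil$.

Suppose that the uncolored subgraph has maximum degree at most $d$, where $\Delta/\log^2\Delta\le d\le\Delta$. By the Chernoff bound and a union bound, its vertices can be divided into $P$ parts so that every vertex has at most $(1+\eps)d/P$ neighbors in each part. By Theorem~\ref{quant}(ii), each part has fractional chromatic number at most
\[
q=\left(\frac14+O(\eps)\right)\frac{d\log r}{P\log\Delta}.
\]
In each part, independently sample $\lceil\eps q\rceil$ independent sets from a fractional coloring, and give each set a new color.

Every vertex stays uncolored with probability at most $e^{-\eps}\le1-\eps+\eps^2$. The number of uncolored neighbors of a vertex is a sum of $P$ independent variables with values in $[0,2d/P]$. By Hoeffding's inequality, it exceeds $(1-\eps+2\eps^2)d$ with probability at most $\exp(-\eps^4P/2)<1/|V(G)|$.

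So we can lower the degree bound by $(\eps-2\eps^2)d$ using $P\lceil\eps q\rceil$ colors. This is $(1/4+O(\eps))\log r/\log\Delta$ colors per unit of degree. Repeat until the degree bound falls below $\Delta/\log^2\Delta$, and finish greedily.
\end{proof}

\section{Proof of Proposition~\ref{lower}}\label{sec:low}

The example is the conflict graph of a random family of conjunctions, a kind of graph familiar from hardness of approximation \cite{FGLSS}. Fix $\eps>0$ and put
\[
n=\Delta^{g+1},\qquad J=\left\lceil\frac{2\log\Delta}{\log r}\right\rceil,\qquad b=\left\lceil\frac{(1+\eps)nJ}{\Delta}\right\rceil,\qquad k=\left\lceil\frac{(1+\eps)Jb\log r}{\log\Delta}\right\rceil.
\]
Take $J$ rows of $b$ bins each. In every row, each of $n$ vertices chooses one bin and one label from $\{1,\dots,r\}$, uniformly and independently. Join two vertices if in some row they choose the same bin and different labels.

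For every independent set there is a labeling of the bins that agrees with all the choices of its vertices. There are $r^{Jb}$ labelings. The number of vertices that agree with a given one is binomial with parameters $n$ and $r^{-J}\le\Delta^{-2}$. For large $\Delta$ we have $k\ge en/\Delta$, so an independent set of size $k$ exists with probability at most
\[
r^{Jb}\left(\frac{en}{k\Delta^2}\right)^k\le r^{Jb}\Delta^{-k}\le r^{-\eps Jb}=o(1).
\]

The number of other vertices sharing a bin with a given vertex is binomial with mean at most $\Delta/(1+\eps)$. It therefore exceeds $\Delta$ with probability $o(1)$. In the incidence graph between vertices and bins, the expected number of cycles of length $2\ell$ is at most $n^\ell(Jb)^\ell b^{-2\ell}\le\Delta^\ell$.

Delete the vertices of degree greater than $\Delta$ and those on incidence cycles of length at most $2g$. With probability $1-o(1)$, this leaves a graph $G$ with $(1-o(1))n$ vertices and
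\[
\alpha(G)\le k=(1+\eps)^2(4+o(1))\frac{n\log\Delta}{\Delta\log r}.
\]

Each edge of $G$ belongs to a unique bin. Every cycle of length at most $g$ lies in one bin, since otherwise it yields an incidence cycle of length at most $2g$. Hence each component of a neighborhood lies in one bin, and so does each $2$-connected subgraph on at most $g$ vertices. The labels properly $r$-color each bin. Thus $G$ is locally $r$-colorable, and all its subgraphs on at most $g$ vertices are $r$-colorable.

Letting $\eps\to0$ proves Proposition~\ref{lower}. In particular $c_\alpha(r)\ge\frac14\log r$, which together with Theorem~\ref{quant} completes the proof of Theorem~\ref{main}. \qed

\end{document}
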